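# Every non-constant periodic radius makes the breathing circle billiard chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle bounces elastically in a disc whose radius $R(t)$ is periodic in time. Bonanno–Marò and Lamas–Marò proved that the billiard map has positive entropy when the angular momentum $c$ is small and $R\in C^2$ satisfies certain inequalities. We remove these inequalities: a $C^1$ radius produces positive entropy if and only if it is non-constant. We give an explicit range of $c$ and the entropy lower bound $\log(1/|c|)-O(1)$, which we show is sharp. At $c=0$, which is the Fermi–Ulam model, the entropy is infinite. For generic smooth or analytic $R$ we also remove the smallness of $c$: there are horseshoes at arbitrarily high energy for every real $c$.

## 1. Introduction

### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$, let $R\in C^1(\mathbb T)$ be positive, and put $m=\min R$ and $M=\max R$. A particle $x(t)\in\mathbb R^2$ moves freely while $r=|x|<R(t)$. At an impact its tangential velocity is preserved, and its radial velocities before and after the impact satisfy
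$$\dot r^-+\dot r^+=2\dot R. \tag{1}$$
The angular momentum $c=x\wedge\dot x$ is conserved. Call an impact *regular* if
$$w:=\dot R-\dot r^+=\dot r^--\dot R>0 .$$

For fixed $c$, the pair $(t\bmod 1,w)$ determines the outgoing motion up to rotation. We call $t\bmod 1$ the *phase*. The *billiard map* $P_c$ sends a regular impact to the next impact, provided that one is also regular. It is continuous and injective on an open subset of $\mathbb T\times(0,\infty)$. If $R\in C^k$ with $k\ge2$, it is a local $C^{k-1}$ diffeomorphism. The map $P_0$ is the Fermi–Ulam map.

Since the phase space is not compact, we define
$$h(P_c)=\sup\{h_{\rm top}(P_c|_\Lambda):\ \Lambda\subset\operatorname{dom}P_c\text{ compact},\ P_c\Lambda=\Lambda\}.$$
If $R$ is constant, $P_c$ rotates each circle $w=\mathrm{const}$, so $h(P_c)=0$ for every $c$.

### 1.2 Known results

For sufficiently smooth $R$, Oliffson Kamphorst and Pinto de Carvalho [KP] found invariant curves at high energy.

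Bonanno and Marò [BM] proved that $P_c$ has positive entropy for all sufficiently small $c>0$, when $R$ belongs to a class $\widetilde{\mathcal R}\subset C^2$. Membership requires $\|\dot R\|_\infty<m/8$, an upper bound on $|(R^2)''|$, and a critical point where $\ddot R$ is sufficiently negative, among other inequalities.

The best result I know of is due to Lamas and Marò [LM, Theorems 1.2 and 1.3], who enlarge this class and include $c=0$. They still require:

- $R\in C^2$;
- $\|\dot R\|_\infty<m/4$, or $\|\dot R\|_\infty<m/2$ when $c=0$;
- a critical point at which $-\ddot R$ exceeds an explicit threshold;
- $c$ sufficiently small.

These theorems give no explicit range of $c$ and no estimate of the entropy. For a class of Fermi–Ulam walls with corners, which are not $C^1$, De Simoi and Dolgopyat [DD] prove ergodicity.

### 1.3 New results

If $R$ is non-constant, we can choose $\ell$ and $d$ such that
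$$0<\ell<1,\qquad 0<d\le \frac{\ell m}5,\qquad R\ge m+d\ \text{ on a closed interval of length }\ell. \tag{2}$$
Put
$$c_0=\min\Big\{\frac{\ell m^2}{80},\ \sqrt{\frac{d\,m^3}{32}}\Big\},\qquad 
N(c)=\Big\lfloor\min\Big\{\frac{\ell m^2}{20|c|},\ \frac{d\,m^3}{8c^2}\Big\}\Big\rfloor-2 .$$
Then $N(c)\ge2$ for $0<|c|\le c_0$.

**Theorem A (every non-constant radius).** *Let $R\in C^1(\mathbb T)$ be positive and non-constant.*

1. *For $0<|c|\le c_0$, the map $P_c$ has a compact invariant set that factors onto the full shift on at least $N(c)$ symbols. In particular $h(P_c)\ge\log N(c)\ge\log2$.*
2. *The map $P_0$ has compact invariant sets that factor onto full shifts on arbitrarily many symbols. In particular $h(P_0)=\infty$.*

*In both cases there are uncountably many compactly supported ergodic probability measures of positive entropy.*

Thus the billiard has positive entropy for some $c$ if and only if its wall moves. The constants involve no derivative of $R$. For example, Theorem A applies to $R=R_*+\delta\sin2\pi t$ for all $0<\delta<R_*$, with
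$$m=R_*-\delta,\qquad c_0=\min\{m^2/160,\ \sqrt{\delta m^3/32}\}.$$

Theorem A gives $h(P_c)\ge\log(1/|c|)-O(1)$ as $c\to0$. This rate cannot be improved.

**Theorem B (sharpness).** *Let $R\in C^1(\mathbb T)$ be positive and non-constant. Suppose that $[0,1)$ is a union of $J$ intervals, on each of which $R$ is a polynomial of degree at most $D$. Then for every $c\neq0$,*
$$h(P_c)\le\log\Big(\frac{M^2}{|c|}+2\Big)+\log J+4\log(8D).$$
*Consequently $h(P_c)=\log(1/|c|)+O(1)$ as $c\to0$.*

For the last result, let $\mathcal X$ be one of the following spaces:

- $C^k(\mathbb T)$, with $2\le k\le\infty$;
- the real $1$-periodic functions that extend holomorphically to a fixed strip $|\operatorname{Im}t|<\kappa$ and continuously to its closure, with the supremum norm on the strip.

Let $\mathcal X_+$ be the open set of positive functions in $\mathcal X$.

**Theorem C (every angular momentum).** *For $L\in\mathbb N$, let $\mathcal O_L$ be the set of $R\in\mathcal X_+$ such that, for every $|c|\le L$, the map $P_c$ has a hyperbolic periodic orbit with a transverse homoclinic orbit, both contained in $\{w>L\}$. Then $\mathcal O_L$ is open and dense in $\mathcal X_+$.*

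*Hence, for $R$ in the residual set $\bigcap_L\mathcal O_L$ and for every $c\in\mathbb R$, the map $P_c$ has horseshoes at arbitrarily high energy, and $h(P_c)>0$.*

The papers [BM, LM] work in the region where $P_c$ is a twist map. The orbits of Theorem A are slow and in general lie outside that region. Those of Theorem C are fast and lie in a twist region. I do not know whether $h(P_c)>0$ for every non-constant $R$ and every $c$.

### 1.4 Methods

Theorem A uses constrained minimisation, in the spirit of the anti-integrable limit of Aubry and Abramovici [AA]. The main difficulty is that the wall might overtake a slow particle between two prescribed impacts. We show that minimality itself prevents this.

Theorem B counts itineraries using a bound of Basu, Pollack and Roy [BPR].

Theorem C combines Angenent's entropy criterion [An] with transversality. A similar combination is used for symplectic billiards in [BBG]; see also [BFLS] for generic analytic convex billiards. Here one residual set must work for all $c$ simultaneously. The passage from smooth to analytic perturbations follows an idea of Broer and Tangerman [BT].

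## 2. Obtuse chords

Let $r,\rho,\tau>0$ satisfy $|c|\tau<r\rho$, and put $\Delta=\sqrt{r^2\rho^2-c^2\tau^2}$. Given $x_0$ with $|x_0|=r$, there is a unique $x_1$ with
$$x_0\wedge x_1=c\tau,\qquad x_0\cdot x_1=-\Delta .$$
Then $|x_1|=\rho$, and the uniform motion from $x_0$ to $x_1$ in time $\tau$ has angular momentum $c$. We call this motion an *obtuse chord*. Its radial velocity is $-u(\tau,r,\rho)$ at the start and $u(\tau,\rho,r)$ at the end, where
$$u(\tau,r,\rho)=\frac{r^2+\Delta}{r\tau}=\frac{r+\sqrt{\rho^2-c^2\tau^2/r^2}}{\tau}>0 .$$

Define
$$S(\tau,r,\rho)=\frac{r^2+\rho^2+2\Delta}{2\tau}+c\arcsin\frac{c\tau}{r\rho}.$$
This function is symmetric in $r$ and $\rho$. Differentiation gives
$$\partial_rS=u(\tau,r,\rho),\qquad 
\partial_\tau S=-\frac{r^2+\rho^2+2\Delta}{2\tau^2}=-\frac12\Big(u(\tau,r,\rho)^2+\frac{c^2}{r^2}\Big). \tag{3}$$

Finally put
$$H(t,t')=S(t'-t,R(t),R(t')).$$
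This is the generating function of [BM]. It satisfies $H(t+1,t'+1)=H(t,t')$.

## 3. Proof of Theorem A

Translate time so that $R\ge m+d$ on $[-\ell,0]$, and hence also on $[1-\ell,1]$. The compact set
$$E=\{s\in[0,1-\ell]:R(s)\le m+d\}$$
contains a point $s_*$ with $R(s_*)=m$.

Fix $T>0$ and $c$ such that
$$B:=\min\Big\{\frac{\ell T}{10},\frac{dT^2}{2m}\Big\}\ge4,\qquad |c|T\le\frac{m^2}2. \tag{4}$$
In particular $T\ge40$. The alphabet
$$\mathcal N=\mathbb Z\cap[T+1,\,T+B-1]$$
has at least $\lfloor B\rfloor-2$ elements. For every $(n_i)\in\mathcal N^{\mathbb Z}$ we shall construct an orbit with phases $s_i\in E$ and flight times $n_i+s_{i+1}-s_i$.

### 3.1 Estimates

All chords in this section have
$$\tau\in[T,T+B]\subset[T,\tfrac{11}{10}T],\qquad r,\rho\in[m,m+d]\subset[m,\tfrac65m]. \tag{5}$$
In this range $|c|\tau\le\frac35m^2$. So the chords exist, and $z:=\sqrt{\rho^2-c^2\tau^2/r^2}\ge\frac45\rho$. Therefore
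$$|\partial_\rho u|=\frac{\rho}{\tau z}\le\frac5{4T},\qquad 
|\partial_\tau u|=\frac{r+\rho^2/z}{\tau^2}\le\frac{3m}{T^2}.$$
It follows that, in the range (5),
$$|u(\tau,r,\rho)-u(\tau',r,\rho')|\le2\lambda,\qquad\text{where }\ \lambda:=\frac{3mB}{2T^2}+\frac{5d}{8T}. \tag{6}$$
By (2) and (4),
$$\lambda\le\frac{3d}4+\frac d{64}<d,\qquad 
\frac\lambda\ell\le\frac{3m}{20T}+\frac m{8T}<\frac{3m}{10T}. \tag{7}$$

### 3.2 One impact

**Lemma 1.** *Let $n_\pm\in\mathcal N$ and $s_\pm\in E$, and put $t_\pm=s_\pm\pm n_\pm$. Suppose that $s$ minimises $t\mapsto H(t_-,t)+H(t,t_+)$ on $E$. Then:*

*(a) the obtuse chords from time $t_-$ to $s$ and from $s$ to $t_+$, with endpoints on the wall, satisfy (1) at time $s$, with $w>0$;*

*(b) $R(t)\ge R(s)-\dfrac\lambda\ell|t-s|$ for all $t\in\mathbb R$.*

*Proof.* On the rectangle $[0,1]\times[m,m+d]$ define
$$G(t,r)=S(t-t_-,r,R(t_-))+S(t_+-t,r,R(t_+)).$$
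The function being minimised is $G(t,R(t))$. Put $a=u(t-t_-,r,R(t_-))$ and $b=u(t_+-t,r,R(t_+))$. All arguments lie in the range (5). By (3) and (6),
$$G_r=a+b>0,\qquad G_t=\tfrac12(b^2-a^2),\qquad |G_t|\le\lambda G_r. \tag{8}$$

We claim that
$$R(t)\ge R(s)-\lambda|t-s|\qquad\text{for all }t\in E. \tag{9}$$
If this failed at some $t$, then by (8) the function $G$ would decrease strictly along the straight segment from $(s,R(s))$ to $(t,R(t))$. This contradicts the minimality of $s$.

Taking $t=s_*$ in (9) gives
$$R(s)\le m+\lambda<m+d. \tag{10}$$
Since $R\ge m+d$ at $0$ and at $1-\ell$, the point $s$ is interior to $E$. Hence $G_t+G_r\dot R=0$ at $(s,R(s))$, which by (8) reads $a-b=2\dot R(s)$. The incoming and outgoing radial velocities are $a$ and $-b$, so this is (1). Moreover $w=(a+b)/2>0$. This proves (a).

For (b), suppose first that $|t-s|\ge\ell$. Then (10) gives
$$R(t)\ge m\ge R(s)-\lambda\ge R(s)-\frac\lambda\ell|t-s|.$$
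If $|t-s|<\ell$, then $t\in(-\ell,1)$. Either $t\in E$ and (9) applies, or $R(t)\ge m+d>R(s)$. ∎

### 3.3 No intermediate impacts

**Lemma 2.** *Consider an obtuse chord in the range (5) whose endpoints lie on the wall at times $t_0<t_1$. Suppose that*
$$R(t)\ge R(t_j)-\frac\lambda\ell|t-t_j|\qquad(t\in\mathbb R,\ j=0,1).$$
*Then $|x(t)|<R(t)$ for $t_0<t<t_1$.*

*Proof.* Write $r_j=R(t_j)$ and $\tau=t_1-t_0$. Since $x_0\cdot x_1<0$, the midpoint of the chord has norm at most $\frac12\sqrt{r_0^2+r_1^2}$. By (5), this is at most $\frac56r_j$ for both values of $j$.

The function $|x(t)|$ is convex. So, for $t\ne t_j$ in the half of $[t_0,t_1]$ adjacent to $t_j$,
$$|x(t)|\le r_j-\frac{r_j}{3\tau}|t-t_j|\le r_j-\frac{3m}{10T}|t-t_j|<r_j-\frac\lambda\ell|t-t_j|\le R(t).$$
The strict inequality is (7). ∎

### 3.4 The invariant set

Let $\Sigma$ be the set of sequences $(n_i,s_i)\in(\mathcal N\times E)^{\mathbb Z}$ such that, for every $i$, the point $s_i$ minimises
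$$s\longmapsto H(s_{i-1},s+n_{i-1})+H(s,s_{i+1}+n_i)$$
on $E$. These are closed conditions, so $\Sigma$ is compact. It is also shift-invariant.

The projection $\Sigma\to\mathcal N^{\mathbb Z}$ is onto. Indeed, let $(n_i)$ have a period $p\ge2$, not necessarily minimal. Minimise
$$\sum_{i=0}^{p-1}H(s_i,s_{i+1}+n_i),\qquad s_p=s_0,$$
over the compact set $E^p$. The periodic extension of a minimiser gives a point of $\Sigma$. Thus the image of the projection is compact and contains all periodic sequences, so it is all of $\mathcal N^{\mathbb Z}$.

Given a point of $\Sigma$, put $t_0=s_0$ and $t_{i+1}-t_i=n_i+s_{i+1}-s_i$. Concatenate obtuse chords with endpoints on the wall at the times $t_i$. At each $t_i$ the tangential velocity equals $c/R(t_i)$ on both sides. By Lemma 1(a), the law (1) holds there with $w_i>0$. By Lemmas 1(b) and 2, there are no other contacts with the wall. Hence $(s_i,w_i)_{i\in\mathbb Z}$ is an orbit of $P_c$.

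The map $\Sigma\to\mathbb T\times(0,\infty)$ sending a sequence to $(s_0,w_0)$ is continuous and intertwines the shift with $P_c$. It is injective, because $(s_0,w_0)$ determines all phases and flight times. Its image $\Lambda$ is therefore a compact invariant set homeomorphic to $\Sigma$, and $P_c|_\Lambda$ factors onto the full shift on $\mathcal N$.

For $0<|c|\le c_0$, take $T=m^2/(2|c|)$. Then (4) holds and $\lfloor B\rfloor-2=N(c)$. For $c=0$, every large $T$ satisfies (4), and $B\to\infty$ as $T\to\infty$.

Finally, under a factor map of compact systems, every ergodic measure lifts to an ergodic measure of at least the same entropy. Lifting the Bernoulli measures completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We use the following case of the main theorem of [BPR].

> Let $Z\subset\mathbb R^n$ be a real algebraic set of dimension at most $2$, defined by polynomials of degree at most $\delta$. Then any $\nu\ge1$ polynomials of degree at most $\delta$ realise at most
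> $$\sum_{j=0}^2\binom \nu j4^j\,\delta(2\delta-1)^{n-1}\le13\,\nu^2(2\delta)^n$$
> sign patterns on $Z$.

Consider an orbit segment $(s_i,w_i)_{0\le i\le N}$ with $s_i\in[0,1)$. Write its flight times as $\tau_i=n_i+s_{i+1}-s_i$, with integers $n_i\ge0$. The impact points $x_i$ satisfy $|c|\tau_i=|x_i\wedge x_{i+1}|\le M^2$. So each $n_i$ takes at most $M^2/|c|+2$ values.

The *type* of the segment consists of the integers $n_i$ together with, for each $i$, the interval of polynomiality containing $s_i$. There are at most $J^{N+1}(M^2/|c|+2)^N$ types.

Fix a type. Then $R_i=R(s_i)$, $R_i'=\dot R(s_i)$ and $\tau_i$ are given by fixed polynomials in the phases, which we now regard as defined for all real $s_i$. Let $Z\subset\mathbb R^{4(N+1)}$ be the set of $(s_i,w_i,e_i,y_i)_{0\le i\le N}$ satisfying
$$R_i^2e_i=R_i^2(R_i'-w_i)^2+c^2,\qquad y_iR_iw_i=1\qquad(0\le i\le N), \tag{11}$$
$$R_{i+1}^2-R_i^2-2R_i(R_i'-w_i)\tau_i-e_i\tau_i^2=0\qquad(0\le i<N), \tag{12}$$
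$$R_{i+1}(R_{i+1}'+w_{i+1})=R_i(R_i'-w_i)+e_i\tau_i\qquad(0\le i<N). \tag{13}$$
These equations have degree at most $4D$. Every orbit segment of the given type yields a point of $Z$. Indeed, take $e_i$ to be the squared outgoing speed; then (12) and (13) express $|x|^2$ and $x\cdot\dot x$ at the end of a flight.

We claim that $\dim Z\le2$. Given $(s_i,w_i)$, the equations (11) force $R_iw_i\ne0$ and determine $e_i$ and $y_i$. The left side of (12) is then a polynomial in $s_{i+1}$. By (13), its derivative at a point of $Z$ is $-2R_{i+1}w_{i+1}\ne0$. So this polynomial is nonzero, and there are finitely many choices of $s_{i+1}$. Each choice determines $w_{i+1}$ through (13). Thus the projection of $Z$ to the $(s_0,w_0)$-plane has finite fibres, which proves the claim.

Let $\xi$ be the partition of $[0,1)\times(0,\infty)$ by the signs of $\nu$ functions of the form $s-\mathrm{const}$ or $w-\mathrm{const}$. By the quoted bound, the number of $\xi$-itineraries of length $N+1$ is at most
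$$J^{N+1}\Big(\frac{M^2}{|c|}+2\Big)^N\cdot13\,\nu^2(N+1)^2\,(8D)^{4(N+1)} .$$
Hence every invariant probability measure $\mu$ satisfies
$$h_\mu(P_c,\xi)\le\log\Big(\frac{M^2}{|c|}+2\Big)+\log J+4\log(8D).$$

The right side does not depend on $\xi$, and an increasing sequence of such partitions generates the Borel $\sigma$-algebra. So the same bound holds for $h_\mu(P_c)$. By the variational principle it holds for $h(P_c)$. Theorem A gives the matching lower bound as $c\to0$. ∎

## 5. Proof of Theorem C

Near a compact subset of its domain, $P_c$ depends continuously in the $C^1$ topology on $(R,c)\in C^2\times\mathbb R$. Transverse homoclinic orbits persist under $C^1$-small perturbations, and $[-L,L]$ is compact. Hence $\mathcal O_L$ is open.

Since $C^\infty$ is dense in $C^k$, it suffices to prove density when $\mathcal X$ is $C^\infty$ or the analytic space. From now on $R$ is smooth.

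### 5.1 Classical results

We use the following theorems.

- **Moser's small twist theorem [Mo].** Consider a smooth map $(\theta,y)\mapsto(\theta+\varepsilon(2y+f_1),\,y+\varepsilon f_2)$ on the annulus $1\le y\le2$, with $0<\varepsilon\le1$. Assume every essential circle meets its image. If $f_1,f_2$ are small enough in a sufficiently high $C^k$ norm, with a threshold independent of $\varepsilon$, then the map has an invariant $C^1$ graph.
- **Angenent [An, Theorem A].** An area-preserving twist map of a compact annulus with zero topological entropy has an essential invariant circle of every rotation number strictly between those of the boundary circles. By Birkhoff's theorem [He, Chapter I], such a circle is a Lipschitz graph.
- **MacKay–Meiss [MM].** A periodic orbit of an area-preserving twist map that is a nondegenerate local minimum of the periodic action is hyperbolic.
- **Katok [Ka; KH, Supplement].** If a smooth surface diffeomorphism has positive topological entropy on a compact invariant set, then every neighbourhood of that set contains a hyperbolic periodic orbit with a transverse homoclinic orbit.

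### 5.2 Twist annuli at high energy

The invariant curves in the next lemma go back to [KP]. We include a proof in our coordinates.

**Lemma 3.** *For every $c$ and $L$ there is a compact invariant annulus $\Omega\subset\{w>L\}$, bounded by two invariant graphs, on which $P_c$ is an area-preserving twist map. The boundary rotation numbers lie strictly on either side of $1/q$ for some integer $q\ge3$. Near $\Omega$ all flights are obtuse chords, and $(t_1,w_1)=P_c(t_0,w_0)$ satisfies*
$$\partial_1H(t_0,t_1)=K(t_0,w_0),\qquad\partial_2H(t_0,t_1)=-K(t_1,w_1),\qquad\partial_{12}H<0, \tag{14}$$
*where $K(t,w)=\frac12\big(w^2+c^2/R(t)^2-\dot R(t)^2\big)$.*

*Proof.* Consider an impact $(t,w)$, and evaluate $R$ and $\dot R$ at $t$. Put $y=1/(Rw)$ and $e=(\dot R-w)^2+c^2/R^2$. By Taylor's formula,
$$R(t+\tau)^2=R^2+2R\dot R\tau+\tau^2\Theta(t,\tau),$$
with $\Theta$ smooth and bounded. Along the outgoing line,
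$$|x(t+\tau)|^2-R(t+\tau)^2=-\frac{2\tau}y+\tau^2\big(e-\Theta(t,\tau)\big). \tag{15}$$

Set $\tau=y\sigma$. The positive zeros of (15) are the solutions of
$$\sigma\Big[\Big(y\dot R-\frac1R\Big)^2+\frac{c^2y^2}{R^2}-y^2\Theta(t,y\sigma)\Big]=2 .$$
For small $y$, every solution is close to $2R^2$. By the implicit function theorem the solution is unique, and it is smooth in $(t,y)$ up to $y=0$. Thus
$$\tau=2R^2y+O(y^2),$$
where $O(y^j)$ denotes $y^j$ times a smooth function.

In particular $\partial t_1/\partial w_0<0$, which is the twist property. The chord is obtuse, since $x_0\cdot x_1=R^2+R(\dot R-w)\tau=-R^2+O(y)$. Now (14) follows from (3) and the twist property. So $P_c$ is exact symplectic for the area form $dK\wedge dt=w\,dw\wedge dt$, and every essential circle meets its image.

Differentiating (15) in $\tau$ at the impact gives $2/y_1=2/y-\tau^2\partial_\tau\Theta$. In the angle $\theta=\int_0^tR^{-2}$, the map therefore takes the form
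$$\theta_1=\theta+2y+O(y^2),\qquad y_1=y+O(y^4).$$
After rescaling $y$ by $\varepsilon$, Moser's theorem gives an invariant graph in $\{\varepsilon\le y\le2\varepsilon\}$ for every small $\varepsilon$. Its rotation number is the mean flight time, which is positive and tends to $0$ with $\varepsilon$. Two suitable graphs of this kind bound $\Omega$. ∎

A fibre-preserving change of coordinates turns $\Omega$ into a standard annulus with constant area form, so Angenent's theorem applies to it.

### 5.3 Zero entropy forces a degeneracy

Consider a periodic orbit made of obtuse chords, with impact times satisfying $t_{i+q}=t_i+1$ for some $q\ge3$. By (1) and (3), it is a critical point of the periodic action
$$A(t_0,\dots,t_{q-1})=\sum_{i=0}^{q-1}H(t_i,t_{i+1}),\qquad t_q=t_0+1 .$$
Suppose the Hessian of $A$ in $(t_1,\dots,t_{q-1})$ is invertible. Then we can solve $\partial_{t_1}A=\dots=\partial_{t_{q-1}}A=0$ locally for these variables. Substituting into $A$ gives a smooth function $\Phi$ of the first variable, the *reduced action*.

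Call $(R,c)$ *degenerate* if one of the following holds.

**(I)** There is a periodic orbit as above whose reduced action is defined and satisfies $\Phi'(t_0)=\Phi''(t_0)=\Phi'''(t_0)=0$.

**(II)** There are hyperbolic periodic points $p_\pm$ and a non-periodic point $z_0=(t_0,w_0)\in W^u(p_-)\cap W^s(p_+)$ such that:

- the local arcs of $W^u(p_-)$ and $W^s(p_+)$ through $z_0$ are the graph of the same smooth function of $t$;
- no other point in the closure of the orbit of $z_0$ has phase $t_0$.

**Lemma 4.** *If $h_{\rm top}(P_c|_\Omega)=0$ for an annulus $\Omega$ as in Lemma 3, then $(R,c)$ is degenerate.*

*Proof.* By the theorems of Angenent and Birkhoff, $\Omega$ contains an invariant Lipschitz graph $\Gamma=\{w=\gamma(t)\}$ of rotation number $1/q$. Let $f:\mathbb R\to\mathbb R$ be the induced increasing Lipschitz map on impact times. The graph $\Gamma$ contains periodic orbits, and all of them satisfy $t_{i+q}=t_i+1$.

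*These orbits are local minima of $A$.* Let $F$ be a primitive of $K(t,\gamma(t))$, and put
$$\bar H(t,t')=H(t,t')-F(t)+F(t').$$
By (14), $d\bar H$ vanishes on the curve $t'=f(t)$, so $\bar H$ is constant there. Near this curve,
$$\partial_1\bar H(t,t')=\partial_1H(t,t')-\partial_1H(t,f(t))$$
has the sign of $f(t)-t'$. Hence $\bar H$ is locally minimal on the curve. Since $F(t+1)-F(t)$ is constant, $A$ differs from $\sum\bar H(t_i,t_{i+1})$ by a constant. This proves the assertion.

*Their reduced actions are defined.* The Hessian of $A$ at such an orbit is a nonnegative quadratic form
$$Q(\xi)=\sum_{i\bmod q}\big(a_i\xi_i^2-2b_i\xi_i\xi_{i+1}\big),\qquad b_i=-\partial_{12}H(t_i,t_{i+1})>0 .$$
Suppose $\xi_0=0$ and $Q(\xi)=0$. Replacing each $\xi_i$ by $|\xi_i|$ does not increase $Q$, so $(|\xi_i|)$ lies in the kernel of $Q$. That is,
$$a_i|\xi_i|=b_{i-1}|\xi_{i-1}|+b_i|\xi_{i+1}|\qquad\text{for all }i.$$
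Starting from $i=0$, these equations give $\xi=0$. So $Q$ is positive definite on $\{\xi_0=0\}$. Thus $\Phi$ is defined, and it has a local minimum at $t_0$.

If $\Phi''(t_0)=0$ for one of these orbits, minimality gives $\Phi'''(t_0)=0$, and (I) holds.

Otherwise every periodic orbit on $\Gamma$ is a nondegenerate minimum, hence hyperbolic. In particular there are finitely many of them. Take a non-periodic point $z_0\in\Gamma$. Under $P_c^{nq}$, a small closed arc of $\Gamma$ around $z_0$ converges uniformly to periodic points $p_\pm$ as $n\to\pm\infty$. This arc is therefore a common smooth arc of $W^u(p_-)$ and $W^s(p_+)$. Its tangent is not vertical, because $\Gamma$ is Lipschitz. Finally, the closure of the orbit of $z_0$ lies in the graph $\Gamma$, so its points have distinct phases. Thus (II) holds. ∎

### 5.4 Degeneracy can be avoided for all $c$ at once

The idea is that a degeneracy imposes three independent conditions, while only two parameters, $c$ and $t_0$, are available to satisfy them.

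**Lemma 5.** *The set of $R\in\mathcal X_+$ such that $(R,c)$ is degenerate for some $c\in\mathbb R$ is meagre.*

*Proof.* **Step 1: a local equation.** Fix a degenerate pair $(\bar R,\bar c)$ and an orbit witnessing (I) or (II), with distinguished phase $t_0$. For $(R,c,t)$ near $(\bar R,\bar c,t_0)$, define
$$g(R,c,t)=\begin{cases}\Phi_{R,c}'(t)&\text{in case (I)},\\ w^s_{R,c}(t)-w^u_{R,c}(t)&\text{in case (II)}.\end{cases}$$
Here the graphs of $w^s_{R,c}$ and $w^u_{R,c}$ are the continuations of the stable and unstable arcs through $z_0$.

The evaluation map $(R,t)\mapsto(R(t),\dot R(t))$ is of class $C^{k-1}$ on $C^k(\mathbb T)\times\mathbb R$. Fix a large finite $k$. By the implicit function theorem and the stable manifold theorem with parameters,
$$\mathcal J=(g,\partial_tg,\partial_t^2g)$$
is a $C^1$ map from a neighbourhood of $(\bar R,\bar c,t_0)$ in $C^k(\mathbb T)\times\mathbb R^2$ to $\mathbb R^3$. It vanishes at $(\bar R,\bar c,t_0)$.

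**Step 2: variation of the wall.** We claim that, for smooth $\varphi$ supported in a small neighbourhood of $t_0$ in $\mathbb T$, and for $t$ near $t_0$,
$$\partial_Rg(\bar R,\bar c,t)\,\varphi=\alpha(t)\dot\varphi(t)+\beta(t)\varphi(t). \tag{16}$$
Here $\alpha$ and $\beta$ are smooth functions independent of $\varphi$, and $\alpha(t_0)>0$. Put $R=\bar R+\varepsilon\varphi$.

*Case (I).* In $A$, replace the radius at the times $t_0$ and $t_q$ by an independent variable $r$. Eliminating $t_1,\dots,t_{q-1}$ as before gives a function $\Psi(t,r)$. It involves the wall only near the other $q-1$ phases, so it does not depend on $\varepsilon$. We have $\Phi_{R,\bar c}(t)=\Psi(t,R(t))$. By (3), $\Psi_r$ is a sum of two values of $u$, hence positive. The variation of $g$ is $\frac d{dt}\big[\Psi_r(t,\bar R(t))\varphi(t)\big]$, which has the form (16).

*Case (II).* Let $r(t;\sigma)$ be the radial coordinate of the free trajectory that leaves the unperturbed wall with data $(\sigma,w^s_{\bar R,\bar c}(\sigma))$. Extend it slightly backwards in time. Differentiating $r(\sigma;\sigma)=\bar R(\sigma)$ gives
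$$\partial_\sigma r(t;\sigma)\big|_{t=\sigma}=w^s_{\bar R,\bar c}(\sigma)>0.$$
So these trajectories foliate a neighbourhood of $(t_0,\bar R(t_0))$ in the $(t,r)$-plane. Let $v^s(t,r)$ be the radial velocity of the trajectory through $(t,r)$.

The forward orbits of points of a short stable arc through $z_0$ stay uniformly close to the forward orbit of $z_0$. By the second property in (II), their later impact phases avoid a fixed neighbourhood of $t_0$. Take $\operatorname{supp}\varphi$ inside that neighbourhood. By compactness, the flights then stay a positive distance from the wall at times in $\operatorname{supp}\varphi+\mathbb Z$, except near the initial departure, which is transverse.

For small $\varepsilon$, the perturbation therefore changes only the point where each of these trajectories leaves the wall. All later impacts are unchanged. Hence
$$w^s_{R,\bar c}(t)=\dot R(t)-v^s(t,R(t)).$$
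The same argument in backward time gives $w^u_{R,\bar c}(t)=v^u(t,R(t))-\dot R(t)$, where $v^u$ is the radial velocity field of the incoming trajectories. Both fields are independent of $\varepsilon$. Thus
$$g=2\dot R(t)-(v^s+v^u)(t,R(t)),$$
and (16) holds with $\alpha=2$.

**Step 3: the local exceptional set is nowhere dense.** Apply (16) to functions equal to $(t-t_0)^j$ near $t_0$, for $j=1,2,3$. The resulting variations of $\mathcal J$ form a triangular matrix with nonzero diagonal. Approximate these three functions in $C^k$ by trigonometric polynomials $\varphi_1,\varphi_2,\varphi_3\in\mathcal X$.

We obtain an open neighbourhood $U\subset\mathcal X_+$ of $\bar R$ and an open neighbourhood $V'$ of $(\bar c,t_0)$ such that the matrix $(\partial_R\mathcal J\,\varphi_j)_{j=1,2,3}$ is invertible on $U\times V'$. Choose a compact neighbourhood $V\subset V'$ of $(\bar c,t_0)$. The set
$$Y=\{R\in U:\ \mathcal J(R,c,t)=0\text{ for some }(c,t)\in V\}$$
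is closed in $U$.

For any $R\in U$, consider the equation
$$\mathcal J\Big(R+\sum_{j=1}^3\xi_j\varphi_j,\ c,\ t\Big)=0,\qquad \xi\in\mathbb R^3\text{ small},\quad (c,t)\in V'.$$
Its solutions form a two-dimensional $C^1$ submanifold of $\mathbb R^5$, possibly empty. The projection of this submanifold to the $\xi$-space $\mathbb R^3$ has measure zero. So $R$ is a limit of points outside $Y$, and $Y$ is nowhere dense.

**Step 4: countably many sets $Y$ suffice.** We sort the witnesses into countably many classes.

In case (I), the class of a witness $(R,c,t_0,\dots,t_{q-1})$ is its period $q$.

In case (II), first consider the triples $(R,c,p)$ with $p$ a hyperbolic periodic point of a given period. Cover them by countably many open sets, on each of which $p$ and its open local stable and unstable arcs are smooth functions of $(R,c)$. The class of a witness $(R,c,p_-,p_+,z_0)$ records such an open set for each of $p_\pm$. It also records an integer $n$ such that $P_c^nz_0$ lies in the local stable arc of $p_+$ and $P_c^{-n}z_0$ lies in the local unstable arc of $p_-$.

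Within a class, all witnesses close to a given one are zeros of the same map $\mathcal J$. In case (I) this is the uniqueness statement of the implicit function theorem. In case (II) it holds because their stable and unstable arcs are the images under $P_c^{\mp n}$ of the same families of local arcs. So the radius functions of all nearby witnesses belong to the corresponding set $Y$.

Each class is a separable metrisable space, hence is covered by countably many such neighbourhoods. This proves the lemma. ∎

### 5.5 Conclusion

Let $R$ lie outside the meagre set of Lemma 5. Fix any $c$ and $L$, and take $\Omega\subset\{w>L\}$ from Lemma 3. By Lemma 4, $h_{\rm top}(P_c|_\Omega)>0$. Katok's theorem then gives a hyperbolic periodic orbit with a transverse homoclinic orbit in $\{w>L\}$.

Hence $R\in\mathcal O_L$ for every $L$. Since $\mathcal X_+$ is a Baire space, each $\mathcal O_L$ is dense. The statement about horseshoes follows from the Smale–Birkhoff homoclinic theorem. This proves Theorem C. ∎
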